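\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ch}{\mathcal H}
\newcommand{\co}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
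\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bphi}{\boldsymbol{\varphi}}

\begin{document}

\title[A short proof of asymptotic stability of small gap solitons]
{A short proof of asymptotic stability of small gap solitons
in the nonlinear Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Pelinovsky and
Stefanov on small gap solitons of the one-dimensional Dirac equations with a
potential and a nonlinearity of degree five or more. All linear estimates come
from one elementary resolvent bound and an odd reflection, so that no
scattering theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Small solitary waves that bifurcate from an eigenvalue of a potential are well
understood for the nonlinear Schr\"odinger equation. Their asymptotic stability
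in three dimensions was proved first for localized data \cite{SW,PW} and later
in the energy space \cite{GNT}. Mizumachi \cite{Mizum} reached one dimension by
combining Strichartz estimates with weighted estimates that are square
integrable in time.

For the nonlinear Dirac equations, three-dimensional results can be found in
\cite{Boussaid,BC,CT}. The one-dimensional theorem is due to Pelinovsky and
Stefanov \cite{PS}. Most of their paper is devoted to the linear problem: Jost
functions, scattering coefficients, the kernel of the resolvent, a Born
expansion, and a family of estimates in $L^\infty_xL^2_t$. Jost functions are
also the basis of the work \cite{CPS} on the Gross--Neveu model. Erdo\u{g}an
and Green \cite{EG} obtained a limiting absorption principle and Strichartz
estimates by a different route, which requires a continuous potential,
expansions of the resolvent at the thresholds, and a separate high-energy
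analysis.

We prove the theorem of \cite{PS} without any of these tools and without the
spectral analysis of the linearized operator. Two observations replace them.

\begin{itemize}
\item The resolvent bound can be read off from the differential equation.
Outside the spectral gap it is Gronwall's inequality. Near the closed gap,
end points included, it is the Arzel\`a--Ascoli theorem.

\item Local decay implies the Strichartz estimate after a reflection. A direct
comparison with the free Dirac flow is obstructed by the resonances of that
flow at $\pm1$. The odd part of a free wave does not feel these resonances, and
a function supported on a half-line is determined by its odd part. It is
therefore enough to cut the solution off to each half-line.
\end{itemize}

The complex amplitude used to parameterize the solitons is taken from
Gustafson, Nakanishi and Tsai \cite{GNT}, and the nonlinear estimates follow the
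pattern of \cite{Mizum,PS}. The passage from resolvent bounds to local decay is
Kato's \cite{Kato}. Deducing Strichartz estimates from local decay by the
Christ--Kiselev lemma is the method of \cite{SS,Burq,RS}. Compactness arguments
for resolvents are classical (cf.\ \cite{Agmon}), and so are pointwise energies
on the line (cf.\ \cite{DS}). It is also well known that odd waves avoid the
free resonance (cf.\ \cite{KMM}). We are not aware of an earlier use of this
fact for solutions and potentials that have no symmetry. Beyond basic analysis,
we quote only the Christ--Kiselev lemma, van der Corput's lemma, and the
Hardy--Littlewood--Sobolev inequality.

Here is the plan. Sections 2 and 3 present the equations and their small gap
solitons. Section 4 derives the modulation equations and states the main
theorem. Section 5 proves the resolvent bound, and Section 6 turns it into
space-time estimates. Section 7 completes the proof.

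We close the introduction by fixing notations. Bold letters stand for
$\C^2$-valued functions, $\la\bff,\bg\ra=\int_\R\bar\bff\cdot\bg\,dx$, and
$\|\cdot\|_q$ is the norm of $L^q(\R)$. We set
$$
\la x\ra=(1+x^2)^{1/2},\qquad \rho(x)=1+x^2,\qquad
\|\bff\|_\Sigma=\|\rho^2\bff\|_{H^1}.
$$
Both $H^1$ and the weighted space $\Sigma$ are algebras under multiplication of
components. For a Banach space $E$, we write $L^q_tE=L^q([0,T],E)$. Constants
$C$ never depend on $T$. We use the Pauli matrices
$$
\sigma_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
$$

\section{The nonlinear Dirac equations}

The equations of \cite{PS} read
\begin{equation}\label{nld}
i\p_t\bu=\ch\bu+\bN(\bu),\qquad \ch=D+V(x),\qquad
\bN=\nabla_{\bar\bu}W_N,
\end{equation}
where $D=-i\sigma_3\p_x-\sigma_1$ and $V=\beta(x)+\gamma(x)\sigma_1$ with real
$\beta$ and $\gamma$. For bounded $V$, the operator $\ch$ is self-adjoint in
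$L^2$ with domain $H^1$. The hypotheses are those of \cite{PS}.

\begin{assumption}\label{ass-1}
The potential satisfies $|V(x)|\le Ce^{-\kappa|x|}$ for some $\kappa>0$. The
spectrum of $\ch$ in $(-1,1)$ consists of one simple eigenvalue $\om_0$, with
eigenfunction $\bu_0$, $\|\bu_0\|_2=1$. The points $\pm1$ are not resonances,
that is, $\ch\bff=\pm\bff$ has no nonzero bounded solution.
\end{assumption}

\begin{assumption}\label{ass-2}
The function $W_N$ is a real-valued polynomial in $(\bu,\bar\bu)$, homogeneous
of degree $2p+2$ for an integer $p\ge2$, and $W_N(e^{i\theta}\bu)=W_N(\bu)$ for
all $\theta\in\R$.
\end{assumption}

Both assumptions are in force from now on. We denote by
$P\bff=\bff-\la\bu_0,\bff\ra\bu_0$ the projection away from $\bu_0$.

Gauge invariance gives $\bN(e^{i\theta}\bu)=e^{i\theta}\bN(\bu)$ and
$\bar\bu\cdot\bN(\bu)\in\R$. Since $\bN$ is a gradient, its real-linear
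derivative $\bN'(\bu)$ is symmetric with respect to $\re\la\cdot,\cdot\ra$.

The group $e^{-it\ch}$ is strongly continuous on $H^1$, and $\bN$ is Lipschitz
on bounded subsets of $H^1$. By the contraction principle, every
$\bu(0)\in H^1$ generates a unique maximal solution
$$
\bu\in C([0,T_*),H^1)\cap C^1([0,T_*),L^2),
$$
and $T_*=\infty$ if $\|\bu(t)\|_{H^1}$ stays bounded. The norm $\|\bu(t)\|_2$ is
conserved because $\la\bu,\bN(\bu)\ra$ is real.

\section{Stationary small gap solitons}

Let $\zeta\in\C$ lie outside $\sigma(D)=(-\infty,-1]\cup[1,\infty)$. Since
$D^2=1-\p_x^2$, the operator $(D-\zeta)^{-1}$ is the convolution with the
exponentially decaying kernel
\begin{equation}\label{kernel}
K_\zeta(x)=\frac i2\Big(\frac{\zeta-\sigma_1}{k}
+\sigma_3\operatorname{sgn}x\Big)e^{ik|x|},\qquad k^2=\zeta^2-1,\quad\im k>0.
\end{equation}

\begin{proposition}\label{prop-branch}
There is a smooth map $\mu\mapsto(\bphi,\Omega)\in\Sigma\times\R$, defined for
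small real $\mu$, such that $\bphi(0)=\bu_0$, $\la\bu_0,\bphi\ra=1$, and
\begin{equation}\label{phi}
(\ch-\Omega)\bphi+\mu\bN(\bphi)=0,\qquad
\Omega=\om_0+\mu\la\bu_0,\bN(\bu_0)\ra+\co(\mu^2).
\end{equation}
\end{proposition}

\begin{proof}
If $\bff\in H^1$ and $(\ch-\om_0)\bff=\bg$, then
$\bff=K_{\om_0}*(\bg-V\bff)$, so that
$\|\bff\|_\Sigma\le C(\|\rho^2\bg\|_2+\|\bff\|_2)$. Hence $\bu_0\in\Sigma$, and
$(\bq,\lambda)\mapsto(\ch-\om_0)\bq-\lambda\bu_0$ is an isomorphism of
$P\Sigma\times\C$ onto $\rho^{-2}L^2$. The implicit function theorem now solves
the first equation in \eqref{phi} for $\bphi\in\bu_0+P\Sigma$ and
$\Omega\in\C$. Pairing this equation with $\bphi$ shows that $\Omega$ is real,
and pairing it with $\bu_0$ gives the expansion.
\end{proof}

For small $z\in\C$, we set $\bQ(z)=z\bphi(|z|^{2p})$ and $\om=\Omega(|z|^{2p})$.
The map $\bQ$ is smooth with values in $\Sigma$, and its real-linear derivative
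is denoted by $\bQ'$. We have
\begin{equation}\label{Q}
\begin{gathered}
(\ch-\om)\bQ+\bN(\bQ)=0,\qquad \bQ'(z)(iz)=i\bQ(z),\\
\|\bQ'(z)\xi-\xi\bu_0\|_\Sigma\le C|z|^{2p}|\xi|,\qquad \xi\in\C.
\end{gathered}
\end{equation}
As in \cite{PS}, we assume throughout that
\begin{equation}\label{positive}
\la\bu_0,\bN(\bu_0)\ra>0.
\end{equation}
For small $z=a>0$, the map $a\mapsto\om$ is then a diffeomorphism onto an
interval $(\om_0,\om_0+\epsilon_0)$, and $\om-\om_0$ is comparable to $a^{2p}$.
The \emph{gap soliton} is $\bU=\bQ(a)$, regarded as a function of either $a$ or
$\om$.

\section{Projections and modulation equations}

\begin{lemma}\label{lem-dec}
For every $\bu$ in a small ball of $L^2$, there is a unique $z$ in a fixed
small disc such that
\begin{equation}\label{dec}
\bu=\bQ(z)+\bY,\qquad \im\la\bQ'(z)\xi,\bY\ra=0\quad\text{for all }\xi\in\C.
\end{equation}
The map $\bu\mapsto z$ is smooth, $|z|+\|\bY\|_2\le C\|\bu\|_2$, and
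\begin{equation}\label{b}
|\la\bu_0,\bY\ra|\le C|z|^{2p}\|\rho^{-1}\bY\|_2.
\end{equation}
\end{lemma}

\begin{proof}
At $(z,\bu)=(0,0)$, the derivative of $\im\la\bQ'(z)\xi,\bu-\bQ(z)\ra$ with
respect to $z$ is $\eta\mapsto-\im(\bar\xi\eta)$. The implicit function theorem
therefore applies to the two equations with $\xi=1$ and $\xi=i$. Bound
\eqref{b} follows from \eqref{Q} and the identity
$\im\la\xi\bu_0,\bY\ra=\im\la\xi\bu_0-\bQ'(z)\xi,\bY\ra$.
\end{proof}

Let $\bu(t)$ be an $H^1$ solution of \eqref{nld} with small $L^2$ norm. Lemma
\ref{lem-dec} applies on all of $[0,T_*)$ and gives $z\in C^1$. By \eqref{Q},
\begin{equation}\label{Y}
i\p_t\bY=\ch\bY+\bN(\bQ+\bY)-\bN(\bQ)-i\bQ'(z)r,\qquad r:=\dot z+i\om z.
\end{equation}

Wherever $z\neq0$, we write $z=ae^{-i\theta}$ and $\bU_1=e^{i\theta}\bY$, so
that $\bu=e^{-i\theta}(\bU+\bU_1)$. The constraints in \eqref{dec} become the
symplectic orthogonality conditions
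\begin{equation}\label{orth}
A:=\re\la\bU,\bU_1\ra=0,\qquad B:=\im\la\p_\om\bU,\bU_1\ra=0,
\end{equation}
and \eqref{Y} becomes $i\p_t\bY=\ch\bY+e^{-i\theta}\bF$ with
\begin{equation}\label{res}
\bF=-i\dot\om\,\p_\om\bU-(\dot\theta-\om)\bU+\bN(\bU+\bU_1)-\bN(\bU).
\end{equation}
Let $L=\ch-\om+\bN'(\bU)$ and $\bR=\bN(\bU+\bU_1)-\bN(\bU)-\bN'(\bU)\bU_1$. Then
$$
\p_t\bU_1=-i(L\bU_1+\bR)-\dot\om\,\p_\om\bU+i(\dot\theta-\om)(\bU+\bU_1).
$$
Differentiating the stationary equation in the phase and in $\om$, we get
$L(i\bU)=0$ and $L\p_\om\bU=\bU$. As $L$ is symmetric for
$\re\la\cdot,\cdot\ra$, it follows that $\im\la\bU,L\bU_1\ra=0$ and
$\re\la\p_\om\bU,L\bU_1\ra=A$. Consequently, the identities $\dot A=0$ and
$\dot B+A=0$ are equivalent to
\begin{equation}\label{mod}
\left\{\begin{aligned}
\dot\om\re\la\p_\om\bU,\bU-\bU_1\ra+(\dot\theta-\om)\im\la\bU,\bU_1\ra
&=\im\la\bU,\bR\ra,\\
\dot\om\im\la\p_\om^2\bU,\bU_1\ra+(\dot\theta-\om)\re\la\p_\om\bU,\bU+\bU_1\ra
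&=\re\la\p_\om\bU,\bR\ra.
\end{aligned}\right.
\end{equation}
These are the modulation equations of \cite{PS}, with the linear terms on the
right already cancelled. They hold for our decomposition thanks to \eqref{orth}.

\begin{proposition}\label{prop-r}
If $\|\bu(0)\|_2$ is small, then for all $t\in[0,T_*)$,
\begin{equation}\label{r}
|r|\le C(|z|+\|\bY\|_{H^1})^{2p-1}\|\rho^{-1}\bY\|_2^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $z\ne0$, so that $r=e^{-i\theta}(\dot a-ia(\dot\theta-\om))$. Since $B=0$,
system \eqref{mod} remains true with $\dot a$ and $\p_a$ in place of $\dot\om$
and $\p_\om$. Dividing its first equation by $a$, we obtain
$$
\begin{bmatrix}
\re\la\p_a\bU,\bphi-a^{-1}\bU_1\ra & a^{-1}\im\la\bphi,\bU_1\ra\\
\im\la\p_a^2\bU,\bU_1\ra & \re\la\p_a\bU,\bphi+a^{-1}\bU_1\ra
\end{bmatrix}
\begin{bmatrix}\dot a\\ a(\dot\theta-\om)\end{bmatrix}
=\begin{bmatrix}\im\la\bphi,\bR\ra\\ \re\la\p_a\bU,\bR\ra\end{bmatrix}.
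$$
In $\Sigma$, both $\bphi$ and $\p_a\bU$ equal $\bu_0+\co(a^{2p})$, and
$\p_a^2\bU=\co(a^{2p-1})$. By \eqref{b}, $\la\bu_0,\bU_1\ra=\co(a^{2p})$. The
matrix is thus the identity plus $\co(a^{2p-1})$, and \eqref{r} follows from
$|\bR|\le C(|\bU|+|\bY|)^{2p-1}|\bY|^2$.

At a zero of $z$, either $r=\dot z=0$, or the zero is isolated and \eqref{r}
extends to it by continuity.
\end{proof}

We can now state the main theorem, which is Theorem 1 of \cite{PS}.

\begin{theorem}\label{thm-main}
Under Assumptions \ref{ass-1}, \ref{ass-2} and condition \eqref{positive},
there are $\epsilon\in(0,\epsilon_0)$ and $c>0$ with the following property.
Let $\theta(0)=0$ and $\om(0)\in(\om_0,\om_0+\epsilon)$, and let
$\bY(0)\in H^1$ satisfy \eqref{orth} and
$$
\|\bY(0)\|_{H^1}<\delta:=c\,(\om(0)-\om_0)^{\frac1{2p(2p+1)}}.
$$
Then \eqref{mod} and $i\p_t\bY=\ch\bY+e^{-i\theta}\bF$ have a global solution
$$
(\om,\theta)\in C^1(\R_+,\R^2),\qquad
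\bY\in C(\R_+,H^1)\cap L^4(\R_+,L^\infty).
$$
Moreover, there are $\theta_\infty\in\R$ and
$\om_\infty\in(\om_0,\om_0+\epsilon_0)$ such that, as $t\to\infty$,
$$
\theta(t)-\int_0^t\om(s)\,ds\to\theta_\infty,\qquad
\om(t)\to\om_\infty,\qquad \|\bY(t)\|_\infty\to0.
$$
\end{theorem}

We shall deduce it from a statement that covers all small data, with no
relation between the sizes of the soliton and of the perturbation. Let
$$
\|\bY\|_X=\|\bY\|_{L^\infty_tH^1}+\|\rho^{-1}\bY\|_{L^2_tH^1}
+\|\bY\|_{L^4_tL^\infty}.
$$

\begin{theorem}\label{thm-uniform}
Under the same hypotheses, if $\nu=\|\bu(0)\|_{H^1}$ is small enough, then the
solution of \eqref{nld} is global. Its decomposition \eqref{dec} satisfies
$\|\bY(t)\|_\infty\to0$ as $t\to\infty$ and, with $T=\infty$,
\begin{equation}\label{final}
\|\bY\|_X\le C\|\bY(0)\|_{H^1},\qquad
\|r\|_{L^1_t}\le C\nu^{2p-1}\|\bY(0)\|_{H^1}^2.
\end{equation}
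\end{theorem}

\begin{remark}
Theorem \ref{thm-main} spells out two conventions that are implicit in
\cite{PS}. Neither can be dropped.

(a) \emph{Conditions \eqref{orth} hold at $t=0$.} System \eqref{mod} means that
$\dot A=0$ and $\dot B=-A$, while the conclusion of the theorem forces
$A,B\to0$. Hence $A=B=0$ initially. By Lemma \ref{lem-dec}, any data near a
small soliton take this form after a small change of $\om(0)$ and of the phase.

(b) \emph{The radius $\delta$ depends on $\om(0)$.} Let $h$ be real, smooth and
periodic, with mean zero, and let $h^{2p+1}$ have nonzero mean. For large $n$,
the function $\bff=P[h(nx)\bu_0]$ satisfies $\la\bu_0,\bff\ra=0$ and, by
\eqref{positive}, $\la\bu_0,\bN(\bff)\ra\ne0$. If a solution equals a small
positive multiple of $\bff$ at time $t_0$, then $\la\bu_0,\bu(t)\ra$ has a
simple zero at $t_0$. By Lemma \ref{lem-dec}, $z=0$ exactly when
$\la\bu_0,\bu\ra=0$. Starting just before $t_0$, we obtain arbitrarily small
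data with $\om(0)>\om_0$ for which $\om(t)$ reaches $\om_0$ in finite time.
There $\p_\om\bU$ blows up and \eqref{mod} loses its meaning. Such data are
still covered by Theorem \ref{thm-uniform}.
\end{remark}

\section{Spectral theory for the operator $\ch$}

The next bound is all that we need to know about the continuous spectrum.

\begin{proposition}\label{prop-res}
There is $C>0$ such that, whenever $0<\im\zeta\le1$ and $\bff=P\bff\in H^1$,
\begin{equation}\label{resolvent}
\|\bff\|_\infty\le C\|\la x\ra(\ch-\zeta)\bff\|_1.
\end{equation}
\end{proposition}

\begin{proof}
Otherwise, there are $\zeta_n=\lambda_n+i\ve_n$ and $\bff_n=P\bff_n$ such that
$\|\bff_n\|_\infty=1$ and $\bg_n=(\ch-\zeta_n)\bff_n$ satisfies
$\|\la x\ra\bg_n\|_1\to0$. We write the equation as
\begin{equation}\label{ode}
\p_x\bff_n=i\sigma_3\big[(\zeta_n+\sigma_1-V)\bff_n+\bg_n\big].
\end{equation}
Along a subsequence, one of the following two cases occurs.

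\smallskip
\emph{Case 1: $\inf|\lambda_n|>1$.} The Hermitian matrices
$M_n=1+\lambda_n^{-1}\sigma_1$ are uniformly bounded and uniformly positive, so
$e_n=\bar\bff_n\cdot M_n\bff_n$ is comparable to $|\bff_n|^2$. Insert
\eqref{ode}, with $\zeta_n+\sigma_1=\lambda_nM_n+i\ve_n$, into
$\p_xe_n=2\re(\overline{M_n\bff_n}\cdot\p_x\bff_n)$. The term with the factor
$\lambda_n$ drops out because $\overline{M_n\bff_n}\cdot\sigma_3M_n\bff_n$ is
real. This leaves
$$
\p_xe_n\le C\big(|V|e_n+\ve_n|\bff_n|^2+|\bg_n|\big),\qquad e_n(-\infty)=0.
$$
Self-adjointness of $\ch$ gives
$\ve_n\|\bff_n\|_2^2=|\im\la\bff_n,\bg_n\ra|\le\|\bg_n\|_1$. By Gronwall's
inequality, $1=\|\bff_n\|_\infty^2\le Ce^{C\|V\|_1}\|\bg_n\|_1\to0$, a
contradiction.

\smallskip
\emph{Case 2: $\zeta_n\to\zeta$ with $|\re\zeta|\le1$.} By \eqref{ode}, the
functions $\bff_n$ are equicontinuous. A subsequence converges locally
uniformly to a bounded solution of $\ch\bff=\zeta\bff$, and
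$\la\bu_0,\bff\ra=0$ because $\bu_0\in L^1$. If $\zeta=\pm1$, then $\bff=0$
since there are no resonances. If $\zeta\neq\pm1$, then
$\bff=-K_\zeta*(V\bff)\in H^1$, and again $\bff=0$ by Assumption \ref{ass-1}.
Thus $\bff_n(0)\to0$ and, by dominated convergence,
$$
\bh_n:=(D-\zeta_n)\bff_n=\bg_n-V\bff_n\quad\text{satisfies}\quad
\|\la x\ra\bh_n\|_1\to0.
$$
Since $\im k>0$, we have $|e^{ik|x-y|}-e^{ik(|x|+|y|)}|\le2|k||y|$, which
cancels the factor $1/k$ in \eqref{kernel}. Hence
$|K_{\zeta_n}(x-y)-e^{ik_n|x|}K_{\zeta_n}(-y)|\le C\la y\ra$ uniformly in $n$
and $x$. From $\bff_n=K_{\zeta_n}*\bh_n$, we conclude that
$$
1=\|\bff_n\|_\infty\le|\bff_n(0)|+C\|\la x\ra\bh_n\|_1\to0,
$$
which is again a contradiction.
\end{proof}

We have $\|\rho^{-1}\bff\|_2\le C\|\bff\|_\infty$ and
$\|\la x\ra P\bg\|_1\le C\|\rho\bg\|_2$. Therefore, \eqref{resolvent} implies
\begin{equation}\label{lap}
\|\rho^{-1}(\ch-\zeta)^{-1}P\bg\|_2\le C\|\rho\bg\|_2,\qquad 0<\im\zeta\le1.
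\end{equation}

\section{Linear estimates for the operator $\ch$}

In this section $T<\infty$, and solutions of linear equations are given by
Duhamel's formula.

\subsection{Preliminaries}

We use the Christ--Kiselev lemma \cite{CK} in the vector-valued form of
\cite{SS}.

\begin{lemma}\label{lem-ck}
Let $\mathcal K(t,s)$ be a continuous family of bounded operators between
Banach spaces $E_1$ and $E_2$. If $G\mapsto\int_0^T\mathcal K(t,s)G(s)\,ds$ maps
$L^2_tE_1$ to $L^4_tE_2$ with norm $C_0$, then so does
$G\mapsto\int_0^t\mathcal K(t,s)G(s)\,ds$, with norm at most an absolute
constant times $C_0$.
\end{lemma}

We also need the classical Strichartz estimate for the free Klein--Gordon
equation, and we recall its proof. Let $\la\p\ra=(1-\p_x^2)^{1/2}$ and
$S(t)=\la\p\ra^{-1}e^{-it\la\p\ra}$.

\begin{lemma}\label{lem-free}
We have $\|S(\pm t)f\|_{L^4_tL^\infty}\le C\|f\|_2$.
\end{lemma}

\begin{proof}
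The convolution kernel of $S(t+s)S(s)^*$ is
$\frac1{2\pi}\int e^{ikx-it\la k\ra}\la k\ra^{-2}dk$. Van der Corput's lemma
\cite[Ch.~VIII]{Stein} states that
$|\int_Ie^{i\phi}\psi|\le C\lambda^{-1/2}(\sup_I|\psi|+\int_I|\psi'|)$ if
$\phi$ is real and $|\phi''|\ge\lambda$ on an interval $I$. The region
$2^j\le\la k\ra\le2^{j+1}$ thus contributes at most
$C|t|^{-1/2}2^{3j/2}2^{-2j}$, and the kernel is bounded by $C|t|^{-1/2}$. By the
Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-1/2}$ maps
$L^{4/3}(\R)$ to $L^4(\R)$. Hence
$\|\int S(t)^*G(t)\,dt\|_2\le C\|G\|_{L^{4/3}_tL^1}$, and the claim follows by
duality.
\end{proof}

\subsection{Local decay estimates}

\begin{lemma}\label{lem-local}
If $i\p_t\bw=\ch\bw+P(\bG_1+\bG_2)$ and $\bw(0)=P\bw(0)$, then
$$
\|\bw\|_{L^\infty_tL^2}+\|\rho^{-1}\bw\|_{L^2_tL^2}\le
C\big(\|\bw(0)\|_2+\|\bG_1\|_{L^1_tL^2}+\|\rho\bG_2\|_{L^2_tL^2}\big).
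$$
\end{lemma}

\begin{proof}
Suppose first that $\bw(0)=0$ and $\bG_1=0$, and extend $\bG_2$ by zero for
$t>T$. The transform $\tilde\bw(\zeta)=\int_0^\infty e^{i\zeta t}\bw(t)\,dt$
equals $-(\ch-\zeta)^{-1}P\tilde\bG_2(\zeta)$. We apply \eqref{lap} and
Plancherel's theorem on the line $\im\zeta=\ve$ and let $\ve\to0$, which gives
$\|\rho^{-1}\bw\|_{L^2_tL^2}\le C\|\rho\bG_2\|_{L^2_tL^2}$. Then
$$
\|\bw(t)\|_2^2=2\im\int_0^t\la\bw,\bG_2\ra\,ds\le C\|\rho\bG_2\|^2_{L^2_tL^2}.
$$
At $t=T$, this bounds $\|\int_0^Te^{is\ch}P\bG_2\,ds\|_2$. The dual statement
is $\|\rho^{-1}e^{-it\ch}P\bff\|_{L^2_tL^2}\le C\|\bff\|_2$. Together with
unitarity, it controls the contribution of $\bw(0)$ and, by Minkowski's
inequality, that of $\bG_1$.
\end{proof}

\subsection{Strichartz estimates}

Let $(J\bff)(x)=\bff(x)-\bff(-x)$. The following lemma concerns the free
equation, and no symmetry is assumed in it.

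\begin{lemma}\label{lem-odd}
If $i\p_t\bw=D\bw+\bG_1+\bG_2$, then
$$
\|JD^{-1}\bw\|_{L^4_tL^\infty}\le
C\big(\|\bw(0)\|_2+\|\bG_1\|_{L^1_tL^2}+\|\rho\bG_2\|_{L^2_tL^2}\big).
$$
\end{lemma}

\begin{proof}
Let $\Pi_\pm$ be the Fourier multipliers with symbols
$\frac12\big(1\pm\la k\ra^{-1}(k\sigma_3-\sigma_1)\big)$. These symbols and
their derivatives are bounded. Since $J$ commutes with $S(t)$,
$$
JD^{-1}e^{-itD}=S(t)J\Pi_+-S(-t)J\Pi_-.
$$
Lemma \ref{lem-free} and Minkowski's inequality take care of $\bw(0)$ and
$\bG_1$. For $\bG_2$, Lemmas \ref{lem-ck} and \ref{lem-free} reduce the claim to
\begin{equation}\label{key}
\Big\|\int_0^Te^{\pm is\la\p\ra}J\Pi_\pm\bG_2(s)\,ds\Big\|_2
\le C\|\rho\bG_2\|_{L^2_tL^2}.
\end{equation}
Set
$$
\tilde\bG(\tau,x)=\int_0^Te^{is\tau}\bG_2(s,x)\,ds,\qquad
\bm(\tau,k)=\Pi_\pm(k)\int_\R e^{-ikx}\tilde\bG(\tau,x)\,dx.
$$
Up to a constant, the Fourier transform of the integral in \eqref{key} is
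$\bm(\tau,k)-\bm(\tau,-k)$ evaluated at $\tau=\pm\la k\ra$. Both $\bm$ and
$\p_k\bm$ are bounded by
$C\|\la x\ra\tilde\bG(\tau)\|_1\le C\|\rho\tilde\bG(\tau)\|_2$, whence
$$
|\bm(\tau,k)-\bm(\tau,-k)|\le C\frac{|k|}{\la k\ra}\|\rho\tilde\bG(\tau)\|_2.
$$
The factor $|k|/\la k\ra\le1$ is exactly the Jacobian of $\tau=\pm\la k\ra$.
The square of the left side of \eqref{key} is therefore at most
$C\int_\R\|\rho\tilde\bG(\tau)\|_2^2\,d\tau$, and Plancherel's theorem in time
finishes the proof.
\end{proof}

\begin{proposition}\label{prop-lin}
If $i\p_t\bZ=\ch\bZ+P(\bG_1+\bG_2)$ and $\bZ(0)=P\bZ(0)$, then
$$
\|\bZ\|_X\le C\Lambda,\qquad
\Lambda:=\|\bZ(0)\|_{H^1}+\|\bG_1\|_{L^1_tH^1}+\|\rho\bG_2\|_{L^2_tH^1}.
$$
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem-local} to $\bZ$ and to $\bw=\ch\bZ$, which solves the
same equation with $\ch\bG_j$ in place of $\bG_j$. Since
$-i\sigma_3\p_x\bZ=\bw+(\sigma_1-V)\bZ$, we obtain
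$$
\|\bZ\|_{L^\infty_tH^1}+\|\rho^{-1}\bZ\|_{L^2_tH^1}
+\|\rho^{-1}\bw\|_{L^2_tL^2}\le C\Lambda.
$$
By interpolation in time,
\begin{equation}\label{loc4}
\|\rho^{-1}\bZ\|_{L^4_tH^1}\le C\Lambda,
\end{equation}
which gives the $L^4_tL^\infty$ bound on $|x|\le1$.

Let $\chi$ be smooth, with $\chi=0$ for $x\le0$ and $\chi=1$ for $x\ge1$. Then
$$
(i\p_t-D)(\chi\bw)=\chi P\ch\bG_1+
\big[\chi P\ch\bG_2+(\chi V+i\sigma_3\chi')\bw\big].
$$
As $\rho^2(\chi V+i\sigma_3\chi')$ is bounded, $\rho$ times the bracket has norm
at most $C\Lambda$ in $L^2_tL^2$. Lemma \ref{lem-odd} yields
$\|JD^{-1}(\chi\bw)\|_{L^4_tL^\infty}\le C\Lambda$. Next,
$$
\chi\bZ=D^{-1}(\chi\bw)-D^{-1}\big[(\chi V+i\sigma_3\chi')\bZ\big],
$$
and the last term is controlled in $L^4_tL^\infty$ by \eqref{loc4}, because
$D^{-1}$ maps $L^2$ to $L^\infty$. Hence
$\|J(\chi\bZ)\|_{L^4_tL^\infty}\le C\Lambda$. But $J(\chi\bZ)=\bZ$ for $x\ge1$.
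The region $x\le-1$ is treated in the same way with $\chi(-x)$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm-uniform}]
Conservation of the $L^2$ norm and Lemma \ref{lem-dec} give $|z(t)|\le C\nu$ on
$[0,T_*)$ and $\|\bY(0)\|_{H^1}\le C\nu$. Fix $T<T_*$ and let $m=\|\bY\|_X$. By
\eqref{Y}, Proposition \ref{prop-lin} applies to $\bZ=P\bY$ with
$$
\bG_1=\bN(\bY)-i\bQ'(z)r,\qquad \bG_2=\bN(\bQ+\bY)-\bN(\bQ)-\bN(\bY).
$$
Proposition \ref{prop-r} and the condition $p\ge2$ give, respectively,
\begin{gather}
\|\bQ'(z)r\|_{L^1_tH^1}\le C\|r\|_{L^1_t}\le C(\nu+m)^{2p-1}m^2,\label{rL1}\\
\|\bN(\bY)\|_{L^1_tH^1}\le
C\|\bY\|_{L^4_tL^\infty}^4\|\bY\|_{L^\infty_tH^1}^{2p-3}\le Cm^{2p+1}.\notag
\end{gather}
Each monomial of $\bG_2$ contains a factor from $\bQ$ and a factor from $\bY$.
Since $H^1$ is an algebra,
$$
\|\rho\bG_2\|_{L^2_tH^1}\le C(\nu+m)^{2p-1}\|\rho^2\bQ\|_{L^\infty_tH^1}
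\|\rho^{-1}\bY\|_{L^2_tH^1}\le C(\nu+m)^{2p}m.
$$
Finally, \eqref{b} gives
$\|\bY-\bZ\|_X\le C\|\la\bu_0,\bY\ra\|_{L^2_t\cap L^\infty_t}\le C\nu^{2p}m$.
Altogether,
$$
m\le C\|\bY(0)\|_{H^1}+C(\nu+m)^{2p}m.
$$
The quantity $m$ is continuous in $T$ and tends to $\|\bY(0)\|_{H^1}$ as
$T\to0$. For small $\nu$, it follows that $m\le2C\|\bY(0)\|_{H^1}$ for all
$T<T_*$. Thus $T_*=\infty$, and \eqref{final} follows in view of \eqref{rL1}.

By \eqref{Y} and \eqref{r}, $\p_t\bY$ is bounded in $L^2$. The inequality
$\|\bff\|_\infty^2\le2\|\bff\|_2\|\p_x\bff\|_2$ then gives
$\|\bY(t)-\bY(s)\|_\infty\le C|t-s|^{1/2}$. The function
$t\mapsto\|\bY(t)\|_\infty$ is uniformly continuous and belongs to $L^4(\R_+)$,
so it tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $a_0>0$ be the amplitude corresponding to $\om(0)$, and solve \eqref{nld}
with $\bu(0)=\bQ(a_0)+\bY(0)$. For small $\epsilon$ and $c$, Theorem
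\ref{thm-uniform} applies with $\nu\le C(a_0+\delta)$, and $z(0)=a_0$ by
\eqref{orth} and the uniqueness in Lemma \ref{lem-dec}. Since
$\delta^{2p+1}\le Cc^{2p+1}a_0$, we get for small $c$
$$
\|r\|_{L^1(\R_+)}\le C(a_0^{2p-1}\delta^2+\delta^{2p+1})\le\tfrac12a_0.
$$
The function $\eta(t)=z(t)\exp\big(i\int_0^t\om\,ds\big)$ satisfies
$|\dot\eta|=|r|$. It therefore stays in the disc $|\eta-a_0|\le\frac12a_0$ and
converges to a point $\eta_\infty$ of this disc. In particular, $z$ never
vanishes. With the principal value of the argument, we have $z=ae^{-i\theta}$,
where
$$
a=|\eta|,\qquad \om=\Omega(a^{2p}),\qquad \theta=\int_0^t\om\,ds-\arg\eta
$$
are $C^1$ functions and $\theta(0)=0$. By Section 4, $(\om,\theta,\bY)$ solves
\eqref{mod} and $i\p_t\bY=\ch\bY+e^{-i\theta}\bF$ for all $t\ge0$. The required
limits are $\theta_\infty=-\arg\eta_\infty$ and
$\om_\infty=\Omega(|\eta_\infty|^{2p})$. The latter belongs to
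$(\om_0,\om_0+\epsilon_0)$ because
$\frac12a_0\le|\eta_\infty|\le\frac32a_0$ and $\epsilon$ is small. The
assertions about $\bY$ are contained in Theorem \ref{thm-uniform}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, ``Spectral properties of Schr\"odinger operators and
scattering theory'', {\em Ann. Scuola Norm. Sup. Pisa} {\bf 2} (1975), 151--218.

\bibitem{Boussaid} N. Boussaid, ``Stable directions for small nonlinear Dirac
standing waves'', {\em Comm. Math. Phys.} {\bf 268} (2006), 757--817.

\bibitem{BC} N. Boussaid, S. Cuccagna, ``On stability of standing waves of
nonlinear Dirac equations'', {\em Comm. Partial Differential Equations}
{\bf 37} (2012), 1001--1056.

\bibitem{Burq} N. Burq, ``Global Strichartz estimates for nontrapping
geometries: about an article by H. Smith and C. Sogge'', {\em Comm. Partial
Differential Equations} {\bf 28} (2003), 1675--1683.

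\bibitem{CK} M. Christ, A. Kiselev, ``Maximal functions associated to
filtrations'', {\em J. Funct. Anal.} {\bf 179} (2001), 409--425.

\bibitem{CPS} A. Comech, T.V. Phan, A. Stefanov, ``Asymptotic stability of
solitary waves in generalized Gross--Neveu model'', {\em Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} {\bf 34} (2017), 157--196.

\bibitem{CT} S. Cuccagna, M. Tarulli, ``On stabilization of small solutions in
the nonlinear Dirac equation with a trapping potential'', {\em J. Math. Anal.
Appl.} {\bf 436} (2016), 1332--1368.

\bibitem{DS} K. Datchev, J. Shapiro, ``Semiclassical estimates for scattering
on the real line'', {\em Comm. Math. Phys.} {\bf 376} (2020), 2301--2308.

\bibitem{EG} M.B. Erdo\u{g}an, W.R. Green, ``On the one dimensional Dirac
equation with potential'', {\em J. Math. Pures Appl.} {\bf 151} (2021),
132--170; corrected version, arXiv:2011.13519.

\bibitem{GNT} S. Gustafson, K. Nakanishi, T.-P. Tsai, ``Asymptotic stability
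and completeness in the energy space for nonlinear Schr\"odinger equations with
small solitary waves'', {\em Int. Math. Res. Not.} (2004), no.~66, 3559--3584.

\bibitem{Kato} T. Kato, ``Wave operators and similarity for some
non-selfadjoint operators'', {\em Math. Ann.} {\bf 162} (1966), 258--279.

\bibitem{KMM} M. Kowalczyk, Y. Martel, C. Mu\~noz, ``Kink dynamics in the
$\phi^4$ model: asymptotic stability for odd perturbations in the energy
space'', {\em J. Amer. Math. Soc.} {\bf 30} (2017), 769--798.

\bibitem{Mizum} T. Mizumachi, ``Asymptotic stability of small solitary waves to
1D nonlinear Schr\"odinger equations with potential'', {\em J. Math. Kyoto
Univ.} {\bf 48} (2008), 471--497.

\bibitem{PS} D.E. Pelinovsky, A. Stefanov, ``Asymptotic stability of small gap
solitons in nonlinear Dirac equations'', {\em J. Math. Phys.} {\bf 53} (2012),
073705. Our references are to the 2010 preprint, arXiv:1008.4514.

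\bibitem{PW} C.A. Pillet, C.E. Wayne, ``Invariant manifolds for a class of
dispersive, Hamiltonian, partial differential equations'', {\em J. Diff. Eqs.}
{\bf 141} (1997), 310--326.

\bibitem{RS} I. Rodnianski, W. Schlag, ``Time decay for solutions of
Schr\"odinger equations with rough and time-dependent potentials'',
{\em Invent. Math.} {\bf 155} (2004), 451--513.

\bibitem{SS} H. Smith, C. Sogge, ``Global Strichartz estimates for nontrapping
perturbations of the Laplacian'', {\em Comm. Partial Differential Equations}
{\bf 25} (2000), 2171--2183.

\bibitem{SW} A. Soffer, M.I. Weinstein, ``Multichannel nonlinear scattering for
nonintegrable equations'', {\em Comm. Math. Phys.} {\bf 133} (1990), 119--146.

\bibitem{Stein} E.M. Stein, {\em Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
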